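# A short proof of the Edgeworth expansion for the Studentized trimmed mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gribkova and Helmers proved an explicit one-term Edgeworth expansion for the Studentized trimmed mean, and its empirical version, assuming smoothness only near the two trimming quantiles. Their proof uses Bahadur-type representations, a separate bias calculation and a general Edgeworth theorem for symmetric statistics. We give a direct proof that needs none of these: two elementary exact identities yield the characteristic function. Under the same hypothesis, the remainder improves from $N^{-3/4}\log^{5/4}N$ to $N^{-1}\log^2N$.

## 1. The theorem

Let $X_1,\dots,X_N$ be i.i.d. with distribution function $F$, quantile function $Q(u)=\inf\{y:F(y)\ge u\}$ and order statistics $X_{j:N}$. Fix $0<\alpha<\beta<1$. The letter $\nu$ always stands for $\alpha$ or $\beta$, and we write
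$$\xi_\nu=Q(\nu),\qquad n_\nu=\lfloor \nu N\rfloor,\qquad k=n_\alpha+1,\qquad m=n_\beta,\qquad \langle a_\nu\rangle=a_\beta-a_\alpha .$$
The only hypothesis is that of Gribkova and Helmers [6]:

**(H)** In neighbourhoods of $\xi_\alpha$ and $\xi_\beta$, the density $f=F'$ exists and is Lipschitz, and $f(\xi_\alpha),f(\xi_\beta)>0$.

The sample and population trimmed means are
$$T=\frac1{m-k+1}\sum_{j=k}^mX_{j:N},\qquad \mu=\frac1{\beta-\alpha}\int_\alpha^\beta Q(u)\,du .$$
Let $W_j$ be $X_j$ clipped to $[\xi_\alpha,\xi_\beta]$. Denote its mean, variance and third central moment by $\mu_W,\sigma^2,\gamma$; (H) implies $\sigma>0$. Let $\hat W_j$ be $X_j$ clipped to $[X_{k:N},X_{m:N}]$, and let $\hat\mu_W,S^2,\hat\gamma$ be the corresponding sample moments of the $\hat W_j$, with divisor $N$. We approximate
$$F_T(x)=P\Big(\frac{\sqrt N(\beta-\alpha)(T-\mu)}{\sigma}\le x\Big),\qquad F_S(x)=P\Big(\frac{\sqrt N(\beta-\alpha)(T-\mu)}{S}\le x\Big).$$
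The second ratio may be given any value when $S=0$. Put
$$q_\nu=\frac1{f(\xi_\nu)},\qquad c_\alpha=\alpha(\xi_\alpha-\mu_W),\qquad c_\beta=(1-\beta)(\mu_W-\xi_\beta),\qquad \kappa=\langle(\nu N-n_\nu)(\mu-\xi_\nu)\rangle,$$
$$\lambda_1=\frac{\gamma}{\sigma^3},\qquad \lambda_2=\frac{\langle q_\nu c_\nu^2\rangle}{\sigma^3},\qquad b=\frac{\kappa+\frac12\langle \nu(1-\nu)q_\nu\rangle}{\sigma}.$$
The bounded sequence $b$ is $N\beta_N/\sigma_W$ in the notation of [6]. With $\Phi$ and $\phi$ the standard normal distribution function and density, the expansions are
$$G_N(x)=\Phi(x)-\frac{\phi(x)}{6\sqrt N}\big[(\lambda_1+3\lambda_2)(x^2-1)+6b\big],$$
$$H_N(x)=\Phi(x)+\frac{\phi(x)}{6\sqrt N}\big[(2x^2+1)\lambda_1+3(x^2+1)\lambda_2-6b\big].$$
The empirical expansions $\hat G_N,\hat H_N$ are obtained by replacing $\mu,\mu_W,\sigma,\gamma,\xi_\nu,f(\xi_\nu)$ with $T,\hat\mu_W,S,\hat\gamma,\hat\xi_\nu,\hat f_\nu$, where
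$$\hat\xi_\alpha=X_{k:N},\qquad \hat\xi_\beta=X_{m:N},\qquad \hat f_\nu=N^{-3/4}\,\#\{j:|X_j-\hat\xi_\nu|\le \tfrac12N^{-1/4}\}.$$
These are the estimators of [6], after correcting a misprint in the last term of its bias estimator, where $\hat f(\xi_\alpha)$ should be $\hat f(\xi_\beta)$.

**Theorem.** *Assume (H). Then:*

*(a)* $\ \sup_x|F_T(x)-G_N(x)|=O(N^{-1}\log N)$.

*(b)* $\ \sup_x|F_S(x)-H_N(x)|=O(N^{-1}\log^2N)$.

*(c) For every $a>0$ there is a constant $A$ such that, with probability $1-O(N^{-a})$,*
$$\sup_x|F_T(x)-\hat G_N(x)|+\sup_x|F_S(x)-\hat H_N(x)|\le AN^{-3/4}\log^{1/2}N .$$

### Previous results

Expansions for the non-Studentized trimmed mean go back to Bjerve [3], who conditioned on the two extreme retained order statistics; see also Helmers [10]. Hall and Padmanabhan [9] proved that an expansion exists in the Studentized case, but did not write down its first term.

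Gribkova and Helmers [6, Theorems 2.1–2.3 and Remarks 2.1–2.2] found the explicit formulas. They proved (a)–(c) with remainder $O(N^{-3/4}\log^{5/4}N)$ in each case, and their main theorem is (b) with remainder $o(N^{-1/2})$. Their later extensions to the bootstrap [7], and to Hölder densities and vanishing trimming fractions [8], use the same method. They approximate $T$ by a $U$-statistic using Bahadur-type lemmas, and then invoke a general expansion theorem, which in [6] is that of Bentkus, Götze and van Zwet [1].

I know of no simpler proof of (b) under (H), and of no better remainder. The general theorem of Putter and van Zwet [13] does not apply, by [6, Lemma A.2]. The recent bound of Jing, Liu, Wang and Zhou [11] for symmetric statistics contains a term of order $N^{-1/2}$, so it does not give (b) either.

### What is new

The Theorem contains all three theorems of [6], with smaller remainders. The main contribution is the proof. We never approximate the nonlinear part of $T$ by a quadratic statistic, since only its size and one expectation involving it are needed.

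- Integrating out one observation expresses that expectation exactly through a single order statistic (identity (11)).
- A complex version of the probability integral transform reduces it to the mean and variance of a beta distribution (identity (10)).

The bias, skewness and Studentization terms all come out of this calculation.

Several ideas are borrowed. The Winsorized linear term is used in [6], and linearizing $S$ at a fixed $x$ is done in [13, 6]. Expanding a characteristic function around a linear term is standard for $U$-statistics [2]. Exponential tilting is classical, and the conditioning in Lemma 3 is Bjerve's.

### Facts used without proof

Let $U_1,\dots,U_N$ be independent and uniform on $(0,1)$, with empirical distribution function $\Gamma$. Let $U_{s:n}$ be the $s$-th smallest of $U_1,\dots,U_n$. We use three textbook facts.

1. **The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality** [5]: $P(\sup_u|\Gamma(u)-u|>y)\le Ce^{-2Ny^2}$ for $y>0$, with $C$ absolute.

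2. **Uniform order statistics** [4]. The variable $U_{s:n}$ has mean $\frac s{n+1}$ and variance $\frac{s(n+1-s)}{(n+1)^2(n+2)}$. Given $U_{k:N}=u$ and $U_{m:N}=v$, the order statistics between them are those of $m-k-1$ independent uniform variables on $(u,v)$.

3. **Esseen's smoothing inequality** [12, Ch. V, Theorem 2]. Let $K$ have a bounded, continuous, integrable derivative, with $K(-\infty)=0$ and $K(\infty)=1$. Put $\tilde K(t)=\int e^{ity}K'(y)\,dy$. For any random variable $Z$ and any $\Theta>0$, with $C$ absolute,
$$\sup_y|P(Z\le y)-K(y)|\le C\int_{-\Theta}^{\Theta}\frac{|Ee^{itZ}-\tilde K(t)|}{|t|}\,dt+\frac{C\sup|K'|}{\Theta}.$$

From now on $N$ is large. Constants, including those in $O(\cdot)$, never depend on $N$, $t$, $x$ or the sample.

## 2. Pathwise bounds

Take $X_j=Q(U_j)$ and put
$$\delta=N^{-1/2}+\sup_u|\Gamma(u)-u| .$$
By DKW, $E\delta^r=O(N^{-r/2})$ for each fixed $r$. Also, for each $a>0$, we have $\delta^2=O(N^{-1}\log N)$ outside an event of probability $O(N^{-a})$. The empirical distribution function of the $X_j$ is $F_N=\Gamma\circ F$, and $\Gamma(U_{s:N})=s/N$. Hence
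$$\sup|F_N-F|\le\delta,\qquad U_{s:N}-\nu=O(\delta)\quad\text{for } s\in\{n_\nu,n_\nu+1\}.\tag{1}$$

By (H), near $\nu$ the function $Q$ is the inverse of $F$ and has the positive Lipschitz derivative $1/f(Q)$.

We may assume that $Q$ is bounded. Indeed, clipping the $X_j$ to $[\xi_\alpha-1,\xi_\beta+1]$ preserves (H) and all the population quantities above. It changes none of our statistics when both $|\hat\xi_\nu-\xi_\nu|<\frac12$, and by (1) and DKW this condition fails with exponentially small probability. With $Q$ bounded,
$$Q(u)-\xi_\nu=q_\nu(u-\nu)+O\big((u-\nu)^2\big)\qquad\text{for all }0<u<1.\tag{2}$$
In particular, $\hat\xi_\nu-\xi_\nu=O(\delta)$.

For $r=1,2,3$ define
$$D_{\nu,r}=\sum_{j=1}^N(X_j^r-\xi_\nu^r)\big(\mathbf 1\{U_j\le U_{n_\nu:N}\}-\mathbf 1\{U_j\le\nu\}\big).$$
The indicators differ for $|n_\nu-N\Gamma(\nu)|=O(N\delta)$ indices. For these, $U_j$ lies between $\nu$ and $U_{n_\nu:N}$, so $X_j^r-\xi_\nu^r=O(\delta)$. Thus
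$$D_{\nu,r}=O(N\delta^2).\tag{3}$$

If $u_\alpha<u_\beta$, the expression $\xi_\beta^r+\langle(X_j^r-\xi_\nu^r)\mathbf 1\{U_j\le u_\nu\}\rangle$ equals $\xi_\alpha^r$, $X_j^r$ or $\xi_\beta^r$ according as $U_j$ lies in $(0,u_\alpha]$, $(u_\alpha,u_\beta]$ or $(u_\beta,1)$. Sum it over $j$, once with $u_\nu=U_{n_\nu:N}$ and once with $u_\nu=\nu$, and subtract:
$$n_\alpha\xi_\alpha^r+\sum_{j=k}^mX_{j:N}^r+(N-n_\beta)\xi_\beta^r=\sum_{j=1}^NW_j^r+\langle D_{\nu,r}\rangle.\tag{4}$$
Since $\mu_W=\alpha\xi_\alpha+(\beta-\alpha)\mu+(1-\beta)\xi_\beta$, the case $r=1$ reads
$$\sum_{j=k}^m(X_{j:N}-\mu)=\sum_{j=1}^N(W_j-\mu_W)+\kappa+\langle D_{\nu,1}\rangle.\tag{5}$$

Let $M_r=N^{-1}\sum_j\hat W_j^r$. Then $NM_r$ is the left side of (4) with $\hat\xi_\nu$ in place of $\xi_\nu$, so
$$M_r=\frac1N\sum_{j=1}^NW_j^r+\alpha(\hat\xi_\alpha^r-\xi_\alpha^r)+(1-\beta)(\hat\xi_\beta^r-\xi_\beta^r)+O(\delta^2).\tag{6}$$
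Finally, $N^{-1}\sum_jW_j^r-EW_1^r=\int_{\xi_\alpha}^{\xi_\beta}ry^{r-1}(F-F_N)(y)\,dy=O(\delta)$. Therefore (3), (5) and (6) give
$$M_r=EW_1^r+O(\delta),\qquad T=\mu+O(\delta).\tag{7}$$

## 3. The characteristic function

Statements (a) and (b) are invariant under changes of location and scale. Until they are proved, assume $\mu_W=0$ and $\sigma=1$. Write $W_j=w(U_j)$, where $w$ is $Q$ clipped to $[\xi_\alpha,\xi_\beta]$, and note that $c_\nu=\int_0^\nu w(u)\,du$. Put
$$L_n=\frac1{\sqrt N}\sum_{j=1}^nW_j,\qquad Y=\frac1{\sqrt N}\sum_{j=k}^m(X_{j:N}-\mu),\qquad V=M_2-1,\qquad Z_x=Y-\frac x2V .$$
In Section 4 we will replace the event $\{Y\le xS\}$ by $\{Z_x\le x\}$. By (5), (3) and (7),
$$Z_x=L_N+\frac R{\sqrt N},\qquad R=\kappa+\langle D_{\nu,1}\rangle-\frac x2\sqrt N\,V,\qquad ER^2=O(1+x^2).\tag{8}$$
We compare the law of $Z_x$ with
$$K_x(y)=\Phi(y)-\frac{\phi(y)}{\sqrt N}\Big[b-\frac x2(\lambda_1+2\lambda_2)\,y+\frac{\lambda_1+3\lambda_2}6(y^2-1)\Big].$$
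This function satisfies $K_0=G_N$ and $K_x(x)=H_N(x)$, and its transform is
$$\tilde K_x(t)=e^{-t^2/2}\Big(1+\frac1{\sqrt N}\Big[b\,it-\frac x2(\lambda_1+2\lambda_2)(it)^2+\frac{\lambda_1+3\lambda_2}6(it)^3\Big]\Big).$$

### Small frequencies

Let $|t|\le N^{1/6}$, and put
$$\tau=t/\sqrt N,\qquad \eta=(1+|t|)/\sqrt N,\qquad \psi=Ee^{i\tau W_1}.$$
Since $W_1$ is bounded, $\log\psi=-\tau^2/2+\lambda_1(i\tau)^3/6+O(\tau^4)$. Hence
$$\psi^N=e^{-t^2/2}\Big(1+\frac{\lambda_1(it)^3}{6\sqrt N}+O\Big(\frac{t^4+t^6}N\Big)\Big),\qquad \psi^{N-1}=\psi^N\big(1+O(\tau^2)\big).\tag{9}$$
In error terms, the factor $e^{-t^2/2}$ will absorb any fixed power of $|t|$.

**Lemma 1.** *Let $n\in\{N-1,N\}$, $s\in\{n_\nu,n_\nu+1\}$ and $\zeta=\sqrt N(U_{s:n}-\nu)$. For $|t|\le N^{1/6}$,*
$$E[e^{itL_n}\zeta]=-itc_\nu\,e^{-t^2/2}+O(\eta),\qquad E[e^{itL_n}\zeta^2]=\big(\nu(1-\nu)+(itc_\nu)^2\big)e^{-t^2/2}+O(\eta).$$

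*Proof.* Put $p(u)=e^{i\tau w(u)}/\psi$ and $\Pi(u)=\int_0^up(v)\,dv$, so that $\Pi(0)=0$ and $\Pi(1)=1$. For every complex polynomial $h$,
$$\psi^{-n}E\big[e^{itL_n}h(\Pi(U_{s:n}))\big]=n\binom{n-1}{s-1}\int_0^1h(\Pi)\,\Pi^{s-1}(1-\Pi)^{n-s}\,p\;du=E\,h(U_{s:n}).\tag{10}$$
For the first equality, note that $\psi^{-n}e^{itL_n}=\prod_{j\le n}p(U_j)$. Choose which variable is the $s$-th smallest, call its value $u$, and choose which $s-1$ variables lie below it. Each variable below integrates to $\Pi(u)$, and each variable above to $1-\Pi(u)$.

For the second equality, the integrand is almost everywhere the derivative of a polynomial in the Lipschitz function $\Pi$. So the integral depends only on $\Pi(0)$ and $\Pi(1)$, and has the same value as when $p\equiv1$.

Now take $h(z)=\big(\sqrt N(z-\Pi(\nu))\big)^r$ with $r=1,2$. Since $p=1+i\tau w+O(\tau^2)$ uniformly,
$$\sqrt N\big(\Pi(U_{s:n})-\Pi(\nu)\big)=\zeta\,(1+O(|\tau|)),\qquad \sqrt N\big(\Pi(\nu)-\nu\big)=itc_\nu+O(t^2/\sqrt N).$$
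Thus (10) becomes
$$E[e^{itL_n}\zeta^r]=\psi^n\,E\Big[\big(\zeta-itc_\nu+O(t^2/\sqrt N)\big)^r\Big]+O(|\tau|\,E|\zeta|^r).$$
By Fact 2, $E\zeta=O(N^{-1/2})$ and $E\zeta^2=\nu(1-\nu)+O(N^{-1})$. Inserting these and (9) proves the lemma. ∎

**Lemma 2.** *For $|t|\le N^{1/6}$ and all $x$,*
$$Ee^{itZ_x}-\tilde K_x(t)=O\big((1+x^2)(|t|+t^2)/N\big).$$

*Proof.* By (8) and the inequality $|e^{iy}-1-iy|\le y^2/2$,
$$Ee^{itZ_x}=\psi^N+i\tau\,E[e^{itL_N}R]+O\big((1+x^2)t^2/N\big).$$
We evaluate the contributions of $D_{\nu,1}$ and $V$ to $E[e^{itL_N}R]$.

*The trimming term.* By symmetry, the $N$ summands of $D_{\nu,1}$ contribute equally, so consider the last one. Put $U'=U_{n_\nu:N-1}$. Almost surely, $U_N\le U_{n_\nu:N}$ if and only if $U_N<U'$. Since $U_N$ is independent of $(L_{N-1},U')$, integrating it out gives
$$E[e^{itL_N}D_{\nu,1}]=E\Big[e^{itL_{N-1}}\;N\!\int_\nu^{U'}(Q(u)-\xi_\nu)\,e^{i\tau w(u)}\,du\Big],\tag{11}$$
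where the integral is oriented. The variable $U'$ equals $U_{n_\nu:N}$ or $U_{n_\nu+1:N}$, so $U'-\nu=O(\delta)$. By (2), $N$ times the integral is
$$\tfrac12q_\nu N(U'-\nu)^2+O(N\delta^3+|\tau|N\delta^2),$$
and the error has expectation $O(\eta)$. Lemma 1 with $n=N-1$ now yields
$$E[e^{itL_N}D_{\nu,1}]=\tfrac12q_\nu\big(\nu(1-\nu)+(itc_\nu)^2\big)e^{-t^2/2}+O(\eta).\tag{12}$$

*The Studentizing term.* Put $\zeta_\alpha=\sqrt N(U_{k:N}-\alpha)$ and $\zeta_\beta=\sqrt N(U_{m:N}-\beta)$. By (6) and (2),
$$\sqrt N\,V=\frac1{\sqrt N}\sum_{j=1}^N(W_j^2-1)-2\langle q_\nu c_\nu\zeta_\nu\rangle+O(\sqrt N\delta^2).$$
Multiply by $e^{itL_N}$ and take expectations. By independence, the first term gives
$$\sqrt N\,\psi^{N-1}E\big[e^{i\tau W_1}(W_1^2-1)\big]=\psi^{N-1}\big(it\lambda_1+O(t^2/\sqrt N)\big).$$
Applying Lemma 1 with $n=N$ to the second term, we obtain
$$E[e^{itL_N}\sqrt N\,V]=it(\lambda_1+2\lambda_2)e^{-t^2/2}+O(\eta).\tag{13}$$

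The constant $\kappa$ contributes $\kappa\psi^N=\kappa e^{-t^2/2}+O(\eta)$. Together with (12) and (13), this gives
$$E[e^{itL_N}R]=\Big(b-\frac x2(\lambda_1+2\lambda_2)\,it+\frac{\lambda_2}2(it)^2\Big)e^{-t^2/2}+O\big((1+|x|)\eta\big).$$
Insert this and (9) in the first display of the proof. ∎

### Large frequencies

Put $x_N=\sqrt{2\log N}$.

**Lemma 3.** *There is $\varepsilon>0$ such that $Ee^{itZ_x}=O\big(e^{-\varepsilon\min(t^2,N)}\big)$ for all real $t$ and all $|x|\le x_N$.*

*Proof.* Let $g=Q-xQ^2/(2\sqrt N)$. By the definitions of $Y$ and $M_2$,
$$Z_x=N^{-1/2}\sum_{k<j<m}g(U_{j:N})+\text{a function of }(U_{k:N},U_{m:N}).$$
Condition on $(U_{k:N},U_{m:N})=(u,v)$. By Fact 2, the conditional characteristic function of $Z_x$ has modulus $|Ee^{i\tau g(U)}|^{m-k-1}$, where $\tau=t/\sqrt N$ and $U$ is uniform on $(u,v)$.

Fix a nondegenerate closed interval $J\subset(\alpha,\beta)$, close to $\alpha$, on which $Q'$ is continuous and positive. By (1) and DKW, $J\subset(u,v)$ except with exponentially small probability. On $J$, the derivative $g'=Q'\,(1-xQ/\sqrt N)$ lies between two positive constants.

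So when $J\subset(u,v)$, the law of $g(U)$ dominates $\rho$ times the uniform law on an interval of length $2\ell$ inside $g(J)$, where $\rho,\ell>0$ are constants. Hence, for a constant $\varepsilon'>0$,
$$|Ee^{i\tau g(U)}|\le1-\rho+\rho\Big|\frac{\sin \ell\tau}{\ell\tau}\Big|\le e^{-\varepsilon'\min(\tau^2,1)}.$$
Raise this to the power $m-k-1\ge(\beta-\alpha)N/2$ and average over $(u,v)$. ∎

## 4. Proof of the Theorem

For $|x|\le x_N$, the derivatives $K_x'$ are uniformly bounded. Apply Esseen's inequality with $\Theta=N$, and split the integral at $|t|=B\sqrt{\log N}$. By Lemma 2, the inner part is $O((1+x^2)N^{-1}\log N)$. If the constant $B$ is large enough, then on the outer part $Ee^{itZ_x}=O(N^{-1})$ by Lemma 3, and $\tilde K_x(t)=O(N^{-1})$ by its formula. So that part is $O(N^{-1}\log N)$. Thus
$$\sup_y|P(Z_x\le y)-K_x(y)|=O\big((1+x^2)N^{-1}\log N\big)\qquad(|x|\le x_N).\tag{14}$$
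Note also that
$$\sqrt N(\beta-\alpha)(T-\mu)=Y/\theta,\qquad\text{where}\quad \theta=\frac{m-k+1}{(\beta-\alpha)N}=1+O(N^{-1}).$$

**Proof of (a).** By (14), $F_T(y)=P(Z_0\le\theta y)=G_N(\theta y)+O(N^{-1}\log N)$. Since $yG_N'(y)$ is uniformly bounded, $G_N(\theta y)=G_N(y)+O(N^{-1})$.

**Proof of (b).** We have $S^2=1+V-M_1^2$, and both $V$ and $M_1$ are $O(\delta)$ by (7). Outside an event of probability $O(N^{-1})$ we have $\delta^2=O(N^{-1}\log N)$. There $S>0$ and
$$\theta S=1+V/2+O(N^{-1}\log N).$$
For $|x|\le x_N$, the quantity $Y-x\theta S$ then differs from $Z_x-x$ by at most a deterministic $\Delta=O(N^{-1}\log^{3/2}N)$. Therefore
$$P(Z_x\le x-\Delta)-O(N^{-1})\le F_S(x)\le P(Z_x\le x+\Delta)+O(N^{-1}).$$
Since $K_x(x\pm\Delta)=H_N(x)+O(\Delta)$, estimate (14) proves (b) for $|x|\le x_N$.

For $x\le-x_N$ we have $H_N(x)=O(N^{-1})$, and hence $0\le F_S(x)\le F_S(-x_N)=O(N^{-1}\log^2N)$. For $x\ge x_N$ the same argument applies to $1-H_N$ and $1-F_S$.

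**Proof of (c).** Return to the original location and scale, as in Section 2. Work on an event of probability $1-O(N^{-a})$ on which $\delta^2=O(N^{-1}\log N)$.

The window defining $\hat f_\nu$ has length $N^{-1/4}$ and lies within $O(N^{-1/4})$ of $\xi_\nu$. By (1), its empirical and true probabilities differ by at most $2\delta$. So (H) gives
$$\hat f_\nu-f(\xi_\nu)=O(N^{-1/4}+N^{1/4}\delta)=O(N^{-1/4}\log^{1/2}N).$$
By (1), (2) and (7), the other estimators $\hat\xi_\nu,T,\hat\mu_W,S,\hat\gamma$ have errors $O(\delta)$.

Near the true values, $\lambda_1,\lambda_2,b$ are smooth functions of the estimated quantities, with derivatives bounded uniformly in $N$. Their estimates therefore have errors $O(N^{-1/4}\log^{1/2}N)$, and
$$\sup_x|\hat G_N(x)-G_N(x)|+\sup_x|\hat H_N(x)-H_N(x)|=O(N^{-3/4}\log^{1/2}N).$$
With (a) and (b), this proves (c). ∎

## References

1. V. Bentkus, F. Götze and W. R. van Zwet, An Edgeworth expansion for symmetric statistics, *Ann. Statist.* 25 (1997), 851–896.
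2. P. J. Bickel, F. Götze and W. R. van Zwet, The Edgeworth expansion for U-statistics of degree two, *Ann. Statist.* 14 (1986), 1463–1484.
3. S. Bjerve, Ph.D. thesis, University of California, Berkeley, 1974 (unpublished; described in [6]).
4. H. A. David and H. N. Nagaraja, *Order Statistics*, 3rd ed., Wiley, 2003.
5. A. Dvoretzky, J. Kiefer and J. Wolfowitz, Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator, *Ann. Math. Statist.* 27 (1956), 642–669.
6. N. Gribkova and R. Helmers, The empirical Edgeworth expansion for a Studentized trimmed mean, *Math. Methods Statist.* 15 (2006), 61–87; arXiv:1106.2219. Numbering refers to the arXiv version.
7. N. Gribkova and R. Helmers, On the Edgeworth expansion and the M out of N bootstrap accuracy for a Studentized trimmed mean, *Math. Methods Statist.* 16 (2007), 142–176.
8. N. Gribkova and R. Helmers, Second order approximations for slightly trimmed means, *Theory Probab. Appl.* 58 (2014), 383–412; arXiv:1104.3347.
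9. P. Hall and A. R. Padmanabhan, On the bootstrap and the trimmed mean, *J. Multivariate Anal.* 41 (1992), 132–153.
10. R. Helmers, *Edgeworth Expansions for Linear Combinations of Order Statistics*, Mathematical Centre Tracts 105, Amsterdam, 1982.
11. B.-Y. Jing, Y. Liu, S. Wang and W. Zhou, Optimal normal approximation for symmetric statistics, arXiv:2610.02724 (2026).
12. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
13. H. Putter and W. R. van Zwet, Empirical Edgeworth expansions for symmetric statistics, *Ann. Statist.* 26 (1998), 1540–1569.
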